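\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lev}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand\P{\operatorname{\mathbf{P}}}
\newcommand\E{\operatorname{\mathbf{E}}}
\newcommand\tr{\operatorname{tr}}

\begin{document}
\title{On the finiteness and the order of the mean number\\ of components of level sets of Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

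\begin{abstract}
For a continuous stationary Gaussian field on $\R^d$, a necessary and sufficient condition on the spectral measure is given for the number of connected components of a level set, and for the sum of its Betti numbers, to have finite expectation.
It comes with a two-sided estimate: the mean number of components per unit volume is comparable to an explicit functional of the spectral measure, with constants that depend only on the dimension and the level.
The estimate holds at every nonzero level, and at all levels for isotropic fields.
At level zero the condition is still necessary, unless the spectrum lies on an elliptic cylinder.
For $d=1$ it is the condition of It\^o and Ylvisaker.
For isotropic fields the critical smoothness is $2d/(d+1)$, so the fourth spectral moment assumed in the Nazarov--Sodin theory is not needed in any dimension.
The examples include Mat\'ern fields, anisotropic fields and fields with two scales.
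\end{abstract}

\section{Introduction}
The size of a level set of a process on the line is given by its number of crossings.
For a random field on $\R^d$ this number has two natural extensions: the measure of the level set, and the number of its connected components (or, more generally, its Betti numbers).
The first is local, and the Kac--Rice formula (KRF) computes its expectation.
The second is not local, and no such formula is available.

We study two questions about the number of components:
(i) when its expectation is finite, and
(ii) how large this expectation is in terms of the law of the field.
For a stationary Gaussian field with variance one and spectral measure $\mu$, the situation is the following.
\begin{itemize}
\item[-] For $d=1$ both questions are settled. By Rice \cite{rice}, It\^o \cite{ito} and Ylvisaker \cite{ylv}, the mean number of crossings of $u$ per unit time is $\pi^{-1}e^{-u^2/2}(\int\lambda^2d\mu)^{1/2}$, whether this is finite or not.
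\item[-] For the measure of the level set, the second spectral moment decides the finiteness of the expectation in every dimension \cite{AAGL}. Higher moments are treated by Nualart and Wschebor \cite{nw}, by Armentano, Aza\"is, Dalmao, Le\'on and Mordecki \cite{AADLM}, and in \cite{GS,AL}. A general KRF is proved in \cite{AAL}.
\item[-] For the number of components and $d\geq2$, Nazarov and Sodin \cite{NS16} proved that the mean density is finite when $\int|\lambda|^4d\mu<\infty$. The known upper bounds count critical points or other special points, and so use two derivatives. The lower bounds use a barrier adapted to each model. The gap between the two kinds of bounds is pointed out in \cite[\S1.1.3]{NS16}.
\end{itemize}

Two-sided bounds for a class of smooth planar fields go back to Malevich \cite{mal}, and the barrier method is from \cite{NS09}.
Kurlberg and Wigman \cite{KW} showed that, for planar fields with spectrum in a fixed disc, the Nazarov--Sodin constant is a continuous and nonconstant function of $\mu$.
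Nonzero levels are studied in \cite{BMM1}, and Betti numbers in \cite{GW,wig}.
All these works concern smooth fields.
As far as we know, for $d\geq2$ there was neither a necessary and sufficient condition in (i), nor an estimate in (ii) whose two sides match uniformly in $\mu$.

The present paper gives both, for fields that are only assumed to be continuous.
The answer is simplest for isotropic fields. Write $\Phi_p(r)=\int\min(1,|r\lambda|^p)\,d\mu$. Then the mean number of components per unit volume lies between two constant multiples of
\begin{equation}\label{eq:iso}
\int_0^\infty\frac{\Phi_4(r)^{(d+1)/2}}{\Phi_2(r)^{d/2}}\,\frac{dr}{r^{d+1}},
\end{equation}
the constants depending only on the dimension and the level.
For a general field, the balls of radius $r$ have to be replaced by ellipsoids whose shape changes with the scale.

Our starting point is the principle used in \cite{nw,AADLM}: a level set can be complicated only where the field is close to the level and its derivatives are small, which is unlikely if their joint density is bounded.
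We apply it at each scale separately, and we prove a converse.
The upper bound follows the changes of topology along an interpolation between Gaussian fields, an idea used for smooth fields in \cite{BMR,BMM2}.
The lower bound builds barriers as in \cite{NS09}, but at all scales and in the presence of a rough remainder.
The shape of each barrier is found by a variant of John's extremal ellipsoid argument.
Components are sorted by their height, as in the deterministic coarse nodal counts of \cite{coarse}.

Section \ref{s:main} contains the two main theorems.
The upper and lower bounds are proved in Sections \ref{s:upper} and \ref{s:lower}.
Isotropic fields are treated in Section \ref{s:iso}, and examples in Section \ref{s:examples}.
We consider only first moments, and our constants are not numerically useful.
At level zero, the uniform lower bound is false in general and we prove it only for isotropic fields.

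\section{Random fields from $\R^d$ to $\R$}\label{s:main}
A heuristic count explains the statements.
Suppose that, on an ellipsoid of volume $V$, the field differs from an affine function by about $\eps$.
The ellipsoid can contain a component of the level set only if this affine function stays within about $\eps$ of the level.
This confines the value to an interval of length $\eps$, and the gradient to a set of volume $\eps^d/V$.
A unit cube holds $1/V$ such ellipsoids.
So we expect $\eps^{d+1}/V^2$ components of height $\eps$, times the density of the gradient at zero.
The theorems say that it is correct to add these numbers over dyadic $\eps$, using the best ellipsoid for each $\eps$.
\bigskip

Let $X=\{X(t)\colon t\in\R^d\}$ be a centered stationary Gaussian field with continuous paths and variance one.
Its spectral measure is the symmetric probability measure $\mu$ such that $\E X(0)X(t)=\int\cos\langle\lambda,t\rangle\,d\mu(\lambda)$.
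We always assume
\begin{itemize}
\item[\rm(H1)] $\mu$ is not carried by a hyperplane through the origin.
\end{itemize}
Otherwise $X$ is constant along some direction.

Let $\lev_u=\{t\colon X(t)=u\}$.
A cube is a translate of $Q_R=[0,R]^d$, the closed unit ball is $\D$, and $|\cdot|$ also denotes volume.
For a cube $Q$, let $N_u(Q)$ be the number of connected components of $\lev_u$ contained in the interior of $Q$.
For a compact set $S$, let $\beta(S)$ be the total dimension of its \v Cech cohomology over a fixed field. For polyhedra this is the usual sum of the Betti numbers.
Put $\beta_u(Q)=\beta(\lev_u\cap Q)$, so that $N_u(Q)\leq\beta_u(Q)$.
Both are random variables, as one sees by approximating $\lev_u$ from outside by unions of dyadic cubes.
Since $N_u$ is superadditive, the limit
\[
\nu(u)=\lim_{R\to\infty}R^{-d}\E N_u(Q_R)\in[0,\infty]
\]
exists. The number $\nu(0)$ is the Nazarov--Sodin constant.

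For a positive semidefinite matrix $P$, write $|\lambda|_P^2=\langle P\lambda,\lambda\rangle$ and
\[
\Phi(P)=\int\min(1,|\lambda|_P^4)\,d\mu,\qquad
\Gamma(P)=\int_{|\lambda|_P\leq1}\lambda\lambda^\top d\mu .
\]
We call $P$ \emph{$\eps$-flat} if it is positive definite and $\Phi(P)\leq\eps^2$.
This expresses that $X$ is affine on the ellipsoid $P^{1/2}\D$ up to an error of order $\eps$ in quadratic mean.
The matrix $\Gamma(P)$ is the covariance of the gradient of the part of $X$ that varies slowly on this ellipsoid.
With $\eps_k=2^{-k}$, define
\[
n(P,\eps)=\frac{\eps^d}{\det P\,\sqrt{\det(\Gamma(P)+\eps^2P^{-1})}},\qquad
n(\eps)=\inf_{P\ \eps\text{-flat}}n(P,\eps),\qquad
J=\sum_{k\geq1}\eps_k\,n(\eps_k).
\]

\begin{theorem}\label{t:order}
Assume {\rm(H1)}. There is a constant $C$, depending only on $d$, such that for every $u$
\[
\nu(u)\leq\limsup_{R\to\infty}R^{-d}\E\beta_u(Q_R)\leq CJ .
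\]
For $u\neq0$ there is a constant $c>0$, depending only on $d$ and $u$, such that
\[
\nu(u)\geq cJ .
\]
The value $J=\infty$ is allowed.
\end{theorem}

The finiteness of $J$ can be read from the volumes of the sets
\[
K_\eps=\{t\in\R^d\colon\omega(t)\leq\eps\},\qquad
\omega(t)^2=\int\min(1,\langle\lambda,t\rangle^4)\,d\mu(\lambda).
\]
Note that $\omega(t)^2$ is comparable to $\int_0^1\E(X(xt)-2X(0)+X(-xt))^2dx$.
At level zero we need a further hypothesis, which excludes spectra on elliptic cylinders:
\begin{itemize}
\item[\rm(H2)] There is no singular positive semidefinite matrix $M$ with $\langle M\lambda,\lambda\rangle=1$ for $\mu$-almost every $\lambda$.
\end{itemize}

\begin{theorem}\label{t:crit}
Let $Q$ be a cube and $u\in\R$. Assume {\rm(H1)}, and also {\rm(H2)} if $u=0$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $\E N_u(Q)<\infty$;
\item[\rm(ii)] $\E\beta_u(Q)<\infty$;
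\item[\rm(iii)] $J<\infty$;
\item[\rm(iv)] $\displaystyle\int_0^1\frac{\eps^d}{|K_\eps|^2}\,d\eps<\infty$.
\end{itemize}
The implications {\rm(iv)}$\Leftrightarrow${\rm(iii)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(i)} do not require {\rm(H2)}.
\end{theorem}

\begin{remark}[Level zero]
Hypothesis (H2) holds if $\mu$ is isotropic or has a density.
It is related to the condition on quadrics that ensures $\nu(0)>0$ in \cite[Appendix C]{NS16}.
Example \ref{ex:cyl} shows that it cannot be dropped, and that the lower bound in Theorem \ref{t:order} can fail for $u=0$.
\end{remark}

\begin{remark}[Law of large numbers]
If $\mu$ has no atoms, then $X$ is ergodic.
Under (iv), the superadditive ergodic theorem \cite{AK} then gives $R^{-d}N_u(Q_R)\to\nu(u)<\infty$ almost surely and in mean.
So, for cubes, the fourth moment in \cite[Theorem 1]{NS16} can be replaced by (iv). Under (H2) it cannot be replaced by anything weaker.
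\end{remark}

We need three lemmas on these functionals.
Unless otherwise stated, $c$ and $C$ are positive constants that depend only on $d$, and matrices are ordered as quadratic forms.
We often use that $\lambda\lambda^\top\leq|\lambda|_P^2P^{-1}$.
Put
\[
v(\eps)=\sup\{\det P\colon P\text{ is $\eps$-flat}\}\in(0,\infty].
\]
By (H1), we can fix $R_0,c_0>0$, depending on $\mu$, with $\int_{|\lambda|\leq R_0}\lambda\lambda^\top d\mu\geq c_0I$.

\begin{lemma}\label{l:basic}
Let $0<\eps\leq1/2$.
\begin{itemize}
\item[\rm(a)] The function $\Phi^{1/2}$ is nondecreasing and subadditive.
\item[\rm(b)] If $P$ is $\eps$-flat, then $\mu(|\lambda|_P>1)\leq\eps^2$ and $\Gamma(P)\leq\eps P^{-1}$. Consequently,
\begin{equation}\label{eq:nv}
(\eps/2)^{d/2}v(\eps)^{-1/2}\leq n(\eps)\leq v(\eps)^{-1/2}.
\end{equation}
\item[\rm(c)] If $\eps<c_0R_0^{-2}$ and $P$ is $\eps$-flat, then $\|P\|\leq\eps/c_0<R_0^{-2}$ and $\Gamma(P)\geq c_0I$. In particular $J>0$.
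\end{itemize}
\end{lemma}
\begin{proof}
The number $\Phi(P)^{1/2}$ is the $L^2(\mu)$ norm of $\min(1,|\lambda|_P^2)$, which gives (a).
If $P$ is $\eps$-flat, the $L^1(\mu)$ norm of this function is at most $\eps$, so $\Gamma(P)\leq\eps P^{-1}$.
Then \eqref{eq:nv} follows from $\eps^2P^{-1}\leq\Gamma(P)+\eps^2P^{-1}\leq2\eps P^{-1}$.
For (c), let $e$ be a unit eigenvector of $P$ for the eigenvalue $\|P\|$. We have
\[
\eps\geq\int_{|\lambda|\leq R_0}\min(1,\|P\|\langle\lambda,e\rangle^2)\,d\mu\geq c_0\min(\|P\|,R_0^{-2}).
\]
This bounds $\|P\|$, and shows that $|\lambda|\leq R_0$ implies $|\lambda|_P\leq1$.
\end{proof}

\begin{lemma}\label{l:mono}
If $0<P\leq P'$ and $P'$ is $\eps$-flat, then
\[
n(P,\eps)\geq2^{-d/2}(\det P'/\det P)^{1/2}\,n(P',\eps).
\]
\end{lemma}
\begin{proof}
Put $T=\Gamma(P')+\eps^2P'^{-1}$ and $\Delta=\eps^2(P^{-1}-P'^{-1})\geq0$.
As $\mu(|\lambda|_{P'}>1)\leq\eps^2$, we have $\Gamma(P)\leq\Gamma(P')+\eps^2P^{-1}$.
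Hence $\Gamma(P)+\eps^2P^{-1}\leq2(T+\Delta)$.
The ratio $\det(T+\Delta)/\det T=\det(I+\Delta^{1/2}T^{-1}\Delta^{1/2})$ decreases with $T$.
Since $T\geq\eps^2P'^{-1}$, it is at most $\det P'/\det P$, and the result follows.
\end{proof}

When $J<\infty$, we fix $\eps_k$-flat matrices $P_k$ with $n(P_k,\eps_k)\leq n(\eps_k)+J$. Thus $\sum_k\eps_kn(P_k,\eps_k)\leq2J$. Put
\[
q_k=\frac{\eps_k^{d+1}}{\det P_k},\qquad S_0=\emptyset,\qquad S_k=\bigcap_{j\geq k}\{|\lambda|_{P_j}\leq1\}\quad(k\geq1).
\]
The sets $S_k$ are symmetric, bounded and increasing. By Lemma \ref{l:basic}(b),
\begin{equation}\label{eq:Sk}
\mu(S_1)\geq2/3,\qquad\mu(\R^d\setminus S_{k-1})\leq6\eps_k^2\quad(k\geq1).
\end{equation}

\begin{lemma}\label{l:test}
Conditions {\rm(iii)} and {\rm(iv)} of Theorem \ref{t:crit} are equivalent. When they hold, the second spectral moments are finite, and
\[
\sum_kq_k\leq CJ^2,\qquad\det\int\lambda\lambda^\top d\mu\leq CJ^2.
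\]
\end{lemma}
\begin{proof}
If $P$ is $\eps$-flat, then $P^{1/2}\D\subset K_\eps$, so $|K_\eps|^2\geq cv(\eps)$.
Conversely, let $t_1,\dots,t_d\in K_\eps$ be linearly independent.
By Lemma \ref{l:basic}(a), the matrix $\sum t_it_i^\top$ is $d\eps$-flat, and its determinant is $\det(t_1,\dots,t_d)^2$.
By Cramer's rule, $|K_\eps|$ is at most $2^d$ times the supremum of $|\det(t_1,\dots,t_d)|$ over such points.
So $|K_\eps|^2\leq4^dv(d\eps)$.
As $v$ is monotone, (iv) is equivalent to
\begin{equation}\label{eq:sumv}
\sum_k\eps_k^{d+1}/v(\eps_k)<\infty .
\end{equation}
By Lemma \ref{l:basic}(c), $n(\eps_k)\leq c_0^{-d/2}\eps_k^d/v(\eps_k)$ for large $k$. So \eqref{eq:sumv} implies $J<\infty$.

Now let $J<\infty$. Put $L_k=\int_{S_k}\lambda\lambda^\top d\mu$, $D_0=0$ and $D_k=\det(\Gamma(P_k)+\eps_k^2P_k^{-1})$.
By \eqref{eq:Sk} and Lemma \ref{l:basic}(b),
\[
L_{k-1}\leq L_k\leq\Gamma(P_k)\leq L_{k-1}+6\eps_k^2P_k^{-1},\qquad L_{k-1}\leq\eps_kP_k^{-1}.
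\]
The eigenvalues $l_i$ of $P_k^{1/2}L_{k-1}P_k^{1/2}$ thus lie in $[0,\eps_k]$, so that $\prod(l_i+7\eps_k^2)\leq\prod l_i+C\eps_k^{d+1}$.
It follows that $D_k\leq\det L_{k-1}+Cq_k\leq D_{k-1}+Cq_k$, and therefore $D_k\leq C(q_1+\dots+q_k)$.
For every $\kappa$ we get
\[
2J\geq\sum_{k\leq\kappa}\frac{q_k}{\sqrt{D_k}}\geq c\,(q_1+\dots+q_\kappa)^{1/2}.
\]
This bounds $\sum q_k$ and proves \eqref{eq:sumv}.
Finally, $L_k$ increases, is positive definite for large $k$, and satisfies $\det L_k\leq D_k\leq CJ^2$.
\end{proof}

\section{The upper bound}\label{s:upper}
\begin{proposition}\label{p:upper}
If $J<\infty$, there is a constant $C_\mu$, depending on $\mu$, such that for all $u$ and $R$
\[
\E\beta_u(Q_R)\leq CJR^d+C_\mu(1+R)^{d-1}.
\]
\end{proposition}

We add the frequencies of $X$ one scale at a time, and count the instants at which the topology changes.

Split $Q=Q_R$ into its relatively open faces $E$, of dimensions $0,\dots,d$, and write $\nabla_E$ for the gradient along $E$.
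A point $t\in E$ is \emph{critical} for a smooth function $f$ if $\nabla_Ef(t)=0$.
It is \emph{nondegenerate} if moreover $\nabla_E^2f(t)$ is invertible and $\nabla_{E'}f(t)\neq0$ for every other face $E'$ whose closure contains $t$.
We use two facts from stratified Morse theory (\cite{GM}; see also \cite[Chapter 9]{AT}).
\begin{itemize}
\item[-] The homotopy type of $\{f\geq u\}\cap Q$ is constant along a smooth family of functions for which $u$ is never a critical value.
\item[-] Suppose that $u<u'$ are not critical values, and that the critical points with values in $[u,u']$ are nondegenerate. Then, up to homotopy, $\{f\geq u\}\cap Q$ is obtained from $\{f\geq u'\}\cap Q$ by attaching at most one cell for each of these points.
\end{itemize}

\begin{lemma}\label{l:morse}
Let $f_\theta(t)$ be smooth in $(t,\theta)$ near $Q\times[0,1]$.
Suppose that there are exactly $m<\infty$ pairs $(t,\theta)\in Q\times[0,1]$ such that $f_\theta(t)=u$ and $t$ is critical for $f_\theta$.
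Suppose also that each of them is nondegenerate and has $0<\theta<1$. Then
\[
\beta(\{f_1\geq u\}\cap Q)\leq\beta(\{f_0\geq u\}\cap Q)+2m .
\]
\end{lemma}
\begin{proof}
The function $\theta\mapsto\beta(\{f_\theta\geq u\}\cap Q)$ is locally constant away from the exceptional values of $\theta$.
Let $\theta_0$ be such a value, carrying $m_0$ pairs, and let $\eta>0$ be small.
By compactness and the implicit function theorem, for $\theta$ near $\theta_0$ the number $u+\eta$ is not a critical value of $f_\theta$, and $f_\theta$ has at most $m_0$ critical points with values in $[u,u+\eta]$, all nondegenerate.
So, on both sides of $\theta_0$, our function differs by at most $m_0$ from $\beta(\{f_{\theta_0}\geq u+\eta\}\cap Q)$.
Its jump is therefore at most $2m_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:upper}]
\emph{Step 1: approximation.}
Let $U_1,U_2,\dots$ be independent centered stationary Gaussian fields, where the spectral measure of $U_k$ is $\mu$ restricted to $S_k\setminus S_{k-1}$.
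They are smooth.
By the It\^o--Nisio theorem, $\sum U_k$ converges almost surely, uniformly on $Q$, and we may take $X$ to be its sum.

Fix $\kappa\geq1$. To avoid degenerate gradients, we add the independent field
\[
W(t)=\delta\sum_{i=1}^d(\xi_i\cos\delta t_i+\xi_i'\sin\delta t_i).
\]
Here the $\xi_i,\xi_i'$ are independent standard normal variables, and $\delta>0$ is so small that $d\delta^2\leq\eps_\kappa^2$ and $\delta^2\|P_k\|\leq1$ for $k\leq\kappa$.
Put $Y_k=W+U_1+\dots+U_k$.
At stage $k$, for $2\leq k\leq\kappa$, we consider the fields $F=Y_{k-1}+\theta U_k$ with $0\leq\theta\leq1$. At stage $1$ we consider $F=Y_1$.
At stage $k$, the spectral measure $\mu_F$ of $F$ has mass in $[2/3,2]$, is carried by $\{|\lambda|_{P_k}\leq1\}$, and satisfies
\begin{equation}\label{eq:muF}
\int|\lambda|_{P_k}^4\,d\mu_F\leq2\eps_k^2,\qquad\mu_F\geq\mu|_{S_{k-1}}.
\end{equation}

\emph{Step 2: the KRF.}
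Consider a smooth Gaussian field between spaces of equal dimension, whose value at each point is nondegenerate.
Almost surely its zeros are nondegenerate and avoid a given hyperplane, and their mean number is given by the KRF \cite[Propositions 6.5 and 6.11, Theorem 6.2]{AW}.

For $k\geq2$, let $m_{k,E}$ be the number of zeros of $(t,\theta)\mapsto(F-u,\nabla_EF)$ in $E\times[0,1]$.
At a zero, the Jacobian has absolute value $|U_k\det\nabla_E^2F|$.
So Lemma \ref{l:morse} applies almost surely.
Let $m_{1,E}$ be the number of critical points of $Y_1$ in $E$; they are almost surely nondegenerate, with values different from $u$. We obtain
\begin{equation}\label{eq:count}
\beta(\{Y_\kappa\geq u\}\cap Q)\leq2\sum_{k\leq\kappa}\sum_Em_{k,E}.
\end{equation}
Spectral measures are symmetric, so $\nabla F(0)$ is independent of $(F(0),U_k(0),\nabla^2F(0))$.
For $k\geq2$ the KRF therefore reads
\[
\E m_{k,E}=|E|\int_0^1\E\Big(|U_k(0)\det\nabla_E^2F(0)|\ \Big|\ F(0)=u\Big)\,p_{F(0)}(u)\,p_{\nabla_EF(0)}(0)\,d\theta ,
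\]
where $p$ denotes a density and $|E|$ is the volume of $E$ in its own dimension.

Let $\zeta$ be centered and jointly Gaussian with $F(0)$.
Given $F(0)=u$, its $L^{d+1}$ norm is at most $C(1+|u|)\|\zeta\|_2$.
Also, $(1+|u|)^{d+1}p_{F(0)}(u)\leq C$, and $\|U_k(0)\|_2\leq\sqrt6\,\eps_k$.
Expanding the determinant and using H\"older's inequality, we get
\begin{equation}\label{eq:KR}
\E m_{k,E}\leq C\eps_k|E|\,\sup_\theta\ (\det\Lambda_E)^{-1/2}\max_\sigma\prod_i\Big(\int\lambda_i^2\lambda_{\sigma(i)}^2\,d\mu_F\Big)^{1/2}.
\end{equation}
Here $\Lambda_E$ is the covariance of $\nabla_EF(0)$ and $\sigma$ runs over permutations.
The $\lambda_i$ are the coordinates of $\lambda$ along any orthonormal basis of the directions of $E$, which may depend on $\theta$.
The KRF for $\nabla_EY_1$ gives \eqref{eq:KR} for $k=1$ too.

\emph{Step 3: the interior.}
Let $E$ be the interior of $Q$, and put $A=P_k^{1/2}$.
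We apply \eqref{eq:KR} to the field $s\mapsto F(As)$ on $A^{-1}E$, which has volume $R^d/\det A$.
The spectrum of this field lies in $\D$.
Let $\Lambda$ be the covariance of its gradient, with eigenvalues $l_i$, and use a basis of eigenvectors.
By \eqref{eq:muF}, the $i$-th integral in \eqref{eq:KR} is at most
\[
\min(l_i,2\eps_k^2)\leq\frac{3\eps_k^2\,l_i}{l_i+\eps_k^2}.
\]
By \eqref{eq:Sk} and \eqref{eq:muF}, we also have $A\Gamma(P_k)A\leq\Lambda+6\eps_k^2I$. Hence
\[
\E m_{k,E}\leq\frac{C\eps_kR^d}{\det A}\,\frac{\eps_k^d}{\sqrt{\det(A\Gamma(P_k)A+\eps_k^2I)}}=CR^d\eps_k\,n(P_k,\eps_k).
\]
The sum over $k$ is at most $CJR^d$.

\emph{Step 4: the boundary.}
Let $E$ have dimension $m<d$.
With a basis of eigenvectors of $\Lambda_E$, \eqref{eq:KR} gives $\E m_{k,E}\leq C|E|\,\|P_k^{-1}\|^{m/2}$.
We use this for the finitely many $k$ such that $k=1$ or $\eps_{k-1}\geq c_0R_0^{-2}$.

For the other $k$, Lemma \ref{l:basic}(c) shows that $\|P_k\|\leq\eps_k/c_0$ and that $S_{k-1}$ contains $R_0\D$. So $\Lambda_E\geq c_0I$.
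Choose a basis that diagonalizes the form $P_k^{-1}$ restricted to the directions of $E$, with eigenvalues $\pi_1,\dots,\pi_m$.
Then $\lambda_i^2\leq\pi_i|\lambda|_{P_k}^2$.
By \eqref{eq:muF} and the interlacing of eigenvalues, the product in \eqref{eq:KR} is at most
\[
C\eps_k^m\pi_1\cdots\pi_m\leq C\eps_k^m\frac{\|P_k\|^{d-m}}{\det P_k}\leq C_\mu\frac{\eps_k^d}{\det P_k}.
\]
Thus $\E m_{k,E}\leq C_\mu|E|q_k$, which is summable by Lemma \ref{l:test}.
By \eqref{eq:count}, uniformly in $\kappa$ and $u$,
\begin{equation}\label{eq:unif}
\E\beta(\{Y_\kappa\geq u\}\cap Q)\leq CJR^d+C_\mu(1+R)^{d-1}.
\end{equation}

\emph{Step 5: the limit.}
As $\kappa\to\infty$, $Y_\kappa\to X$ uniformly on $Q$ in probability.
Along a subsequence there are numbers $\eta_\kappa\to0$ such that, almost surely, $\sup_Q|X-Y_\kappa|\leq\eta_\kappa$ for large $\kappa$.
The compact sets $T_\kappa=\{|Y_\kappa-u|\leq\eta_\kappa\}\cap Q$ then contain $\lev_u\cap Q$, and eventually lie in any neighborhood of it.
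Any finite family of \v Cech classes of a compact set extends to a neighborhood \cite[Chapter 6]{spanier}.
Therefore $\beta_u(Q)\leq\liminf\beta(T_\kappa)$.
Since $Q$ is contractible, the Mayer--Vietoris sequence gives
\[
\beta(T_\kappa)\leq\beta(\{Y_\kappa\geq u-\eta_\kappa\}\cap Q)+\beta(\{-Y_\kappa\geq-u-\eta_\kappa\}\cap Q).
\]
We conclude by \eqref{eq:unif}, the symmetry of $Y_\kappa$ and Fatou's lemma.
\end{proof}

\section{The lower bound}\label{s:lower}
We use Dudley's entropy bound, the Sudakov--Fernique inequality and the concentration of Gaussian suprema \cite{AT,LT}, and two further facts about a centered Gaussian field $Y$.
\begin{itemize}
\item[-] If $\mathcal S$ is a symmetric set of paths and $h$ has Cameron--Martin norm $\|h\|$, then $\P(Y-h\in\mathcal S)\geq e^{-\|h\|^2/2}\P(Y\in\mathcal S)$. This follows from the Cameron--Martin formula and Jensen's inequality.
\item[-] If $\mathcal S$ is a countable intersection of symmetric slabs and $\mathcal S'$ is a symmetric slab, then $\P(Y\in\mathcal S\cap\mathcal S')\geq\P(Y\in\mathcal S)\P(Y\in\mathcal S')$. This is \v Sid\'ak's inequality \cite{sidak}.
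\end{itemize}

The first task is to find, for each $\eps$, coordinates in which the slowly varying part of $X$ bends equally in all directions.
Let $\chi(\lambda)=(1-|\lambda|^4)_+$. For $P=A^2$, with $A$ positive definite, put
\[
T(P)=\int|A\lambda|^2(A\lambda)(A\lambda)^\top\chi(A\lambda)\,d\mu(\lambda).
\]

\begin{lemma}\label{l:select}
Let $0<\eps\leq1/2$ and $v(\eps)<\infty$. There are an $\eps/2$-flat matrix $P$ and a number $a\in(0,\eps]$ such that
\begin{itemize}
\item[\rm(a)] $T(P)=a^2I$;
\item[\rm(b)] $n(P,\eps)\geq c\,(\eps/a)^{3d+2}\,n(\eps)$;
\item[\rm(c)] $\eps/a\leq16\big(1+\log(v(\eps)/v(\eps/8))\big)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Psi(P)=\int(1-\chi(A\lambda)^2)\,d\mu$, so that $\Phi\leq\Psi\leq2\Phi$.
For a symmetric matrix $\Sigma$,
\begin{equation}\label{eq:der}
\frac{d}{dx}\Psi(Ae^{x\Sigma}A)\Big|_{x=0}=4\tr(\Sigma T(P)),\qquad\tr T(P)\leq\Phi(P)\leq1 .
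\end{equation}
Define $G(\ell)=\inf\{\Psi(P)\colon\det P=e^{-2\ell}\}$.
Taking $\Sigma=-(2/d)I$ in \eqref{eq:der}, we see that $G$ is nonincreasing and Lipschitz.

Define $\ell_0$ and $\ell_1$ by $e^{-2\ell_0}=v(\eps/4)$ and $e^{-2\ell_1}=v(\eps/8)$.
By the definition of $v$ and the continuity of $G$,
\[
\eps^2/16\leq G(\ell_0)\leq\eps^2/8,\qquad G(\ell_1)\leq\eps^2/32 .
\]
So $\int_{\ell_0}^{\ell_1}|G'|\geq\eps^2/32$.
Since $\int_0^\infty(1+z)^{-2}dz=1$, there is $\ell=\ell_0+z\in(\ell_0,\ell_1)$ at which $G$ is differentiable and
\[
|G'(\ell)|\geq\frac{\eps^2}{32(1+z)^2}.
\]

Fix an $\eps/4$-flat matrix $P^*$ with $\det P^*\geq v(\eps/4)/2$.
If $P$ is $\eps/2$-flat, then $P+P^*$ is $\eps$-flat.
Hence $\det(P+P^*)\leq v(\eps)$, which bounds $\|P\|$.
As $G(\ell)\leq\eps^2/8$, it follows that the infimum defining $G(\ell)$ is attained, at an $\eps/2$-flat matrix $P$.
Taking $\Sigma$ of trace zero in \eqref{eq:der} gives $T(P)=a^2I$ for some $a\geq0$, and $da^2\leq\Phi(P)\leq\eps^2$.

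We have $G(\ell+x)\leq\Psi(e^{-2x/d}P)$ for all real $x$, with equality at $x=0$.
Thus $G'(\ell)=-8a^2$, and $\eps/a\leq16(1+z)$.
This proves (a) and (c).
Finally, $\det(P+P^*)\geq\frac12e^{2z}\det P$.
Lemma \ref{l:mono} gives $n(P,\eps)\geq ce^zn(\eps)$, which implies (b).
\end{proof}

Fix $\eps$, $P=A^2$ and $a$ as in the lemma.
Let $\tilde X(s)=X(As)$, and let $\tilde\mu$ be its spectral measure.
We may write $\tilde X=Y+Z$, where $Y$ and $Z$ are independent with spectral measures $\mu_Y=\chi\tilde\mu$ and $(1-\chi)\tilde\mu$.
The field $Y$ is smooth, and its variance lies in $[3/4,1]$.
The field $Z$ is continuous, and its variance is $\Phi(P)\leq\eps^2$.

Let $\Lambda=\int\lambda\lambda^\top d\mu_Y$ and $\cE=\{s\colon\langle\Lambda s,s\rangle\leq1\}$.
The measure $\mu_Y$ is carried by $\D$, and $\int|\lambda|^2\lambda\lambda^\top d\mu_Y=a^2I$. Hence
\begin{equation}\label{eq:Y}
\int|\lambda|^4d\mu_Y=da^2,\qquad\tr\Lambda\leq\sqrt d\,a,\qquad\Lambda\leq A\Gamma(P)A,\qquad\D\subset\cE\subset a^{-1}\D .
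\end{equation}

Given $b\in(0,1]$, $L\geq1$ and $c_*>0$, consider two conditions.
\begin{itemize}
\item[\rm(A)] For every $w\in[u-b,u+b]$ there is an even function $\phi$ with
\[
\int\phi\,d\mu_Y=w,\qquad\int\phi\,\lambda\lambda^\top d\mu_Y\geq baI,\qquad\int\phi^2d\mu_Y\leq L^2 .
\]
\item[\rm(B)] $\E\sup_{2\cE}|Z|\leq c_*$.
\end{itemize}
We say that there is a \emph{bump} at $x$, with parameters $\eta$ and $r_0$, if
\[
\tilde X(x)\geq u+2\eta\qquad\text{and}\qquad\tilde X(x+s)\leq u+7\eta-10\eta|s|^2/r_0^2\quad\text{for }|s|\leq r_0 .
\]

\begin{lemma}\label{l:bump}
There are positive constants $r_0\leq1$, $c_1$, $c_*$ and $c$, depending only on $d,b,L$, with the following property. If {\rm(A)} and {\rm(B)} hold and $\eta=c_1a$, then
\[
\P(\text{there is a bump at some point of }\D)\geq c\,(\eps/a)\,\eps\,n(\eps)\det A .
\]
\end{lemma}
\begin{proof}
In this proof, constants may depend on $d,b,L$.

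\emph{Step 1: a barrier for $Y$.}
Let $|w-u|\leq b$, and let $p\in\R^d$ satisfy $\langle\Lambda^{-1}p,p\rangle\leq1$. With $\phi$ as in (A), put
\[
h(s)=\int\big(\phi(\lambda)\cos\langle\lambda,s\rangle-\langle\Lambda^{-1}p,\lambda\rangle\sin\langle\lambda,s\rangle\big)\,d\mu_Y(\lambda).
\]
This function has Cameron--Martin norm at most $L+1$, and
\[
h(0)=w,\qquad\nabla h(0)=-p,\qquad\nabla^2h(0)\leq-baI .
\]
By \eqref{eq:Y} and the Cauchy--Schwarz inequality, $\|\nabla^3h\|\leq(L+1)\sqrt d\,a$ everywhere.

Every partial derivative of $Y$ of order at least two has variance at most $da^2$.
By the Sobolev embedding, there is $C_1$ such that $\sup_\D\|\nabla^3Y\|\leq C_1a$ with probability at least $1/2$. Define
\[
C_2=\frac{C_1+(L+1)\sqrt d}{6},\qquad r_0=\min\Big(1,\frac{b}{8C_2}\Big),\qquad c_1=\frac{br_0^2}{40},
\]
and let $\mathcal S$ be the set of functions $f$ with
\[
|f(0)|\leq\eta,\qquad|\nabla f(0)|\leq\eta,\qquad\|\nabla^2f(0)\|\leq ba/4,\qquad\sup_\D\|\nabla^3f\|\leq C_1a .
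\]
If $Y-h\in\mathcal S$, Taylor's formula gives $Y(0)\geq w-\eta$ and, for $|s|\leq r_0$,
\begin{equation}\label{eq:barrier}
Y(s)+\langle p,s\rangle\leq w+2\eta-\tfrac38ba|s|^2+C_2a|s|^3\leq w+2\eta-10\eta|s|^2/r_0^2 .
\end{equation}

We apply \v Sid\'ak's inequality successively to $Y(0)$, to the coordinates of $\nabla Y(0)$ in a basis of eigenvectors of $\Lambda$, and to the entries of $\nabla^2Y(0)$.
Let $l_i$ be the eigenvalues of $\Lambda$. Using $a\leq\eps$ and \eqref{eq:Y}, we obtain
\begin{equation}\label{eq:prob}
\begin{aligned}
\P(Y-h\in\mathcal S)&\geq c\,a\prod_i\min\Big(1,\frac a{\sqrt{l_i}}\Big)\geq\frac{c\,a^{d+1}}{\sqrt{\det(A\Gamma(P)A+\eps^2I)}}\\
&=c\,(a/\eps)^{d+1}\eps\,n(P,\eps)\det A .
\end{aligned}
\end{equation}

\emph{Step 2: a favorable point for $Z$.}
The field $Z$ may be rough and much larger than $\eta$.
We look for a point at which it lies below an affine function, up to an error $2\eta$.
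Put $\tau=c_1/\sqrt d$ and $c_*=\tau/8$.
By (B), with probability at least $3/4$ we have $\sup_{2\cE}|Z|<\tau/2$.
On this event, let $x$ be a point of $2\cE$ that maximizes
\[
Z(s)-\tau\langle\Lambda s,s\rangle-\eta|s| .
\]
Comparison with $s=0$ shows that $x\in\cE$, so $x+\D\subset2\cE$.
By \eqref{eq:Y}, $\tau\langle\Lambda s,s\rangle\leq\eta$ on $\D$.
With $p=2\tau\Lambda x$, maximality thus gives
\begin{equation}\label{eq:touch}
Z(x+s)\leq Z(x)+\langle p,s\rangle+2\eta\quad(s\in\D),\qquad\langle\Lambda^{-1}p,p\rangle\leq4\tau^2\leq1 .
\end{equation}

Next we bound $|x|$.
Let $Z^*(y)=\sup_{y+\D}Z$.
Comparison with the points of $\D$ gives $Z(x)-\eta|x|\geq Z^*(0)-2\eta$.
If $y$ is a point of $d^{-1/2}\Z^d$ nearest to $x$, then
\begin{equation}\label{eq:far}
Z^*(y)-Z^*(0)\geq\eta(|y|-3).
\end{equation}
By stationarity, all the variables $Z^*(y)$ have the same mean.
By Gaussian concentration, for a fixed $y$ with $|y|\geq6$, the probability of \eqref{eq:far} is at most $2\exp(-c(a/\eps)^2|y|^2)$.
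Put $D=C_3(\eps/a)^2$.
For $|y|\geq D-1$ this probability is at most $2\exp(-cC_3|y|/2)$.
If $C_3$ is large, the sum over these lattice points is at most $1/4$.
So, with probability at least $1/2$, there is a point $x$ that satisfies \eqref{eq:touch}, $|Z(x)|<\tau/2$ and $|x|\leq D$.

\emph{Step 3: conclusion.}
Fix such a path of $Z$ and such a point $x$.
Put $w=u+3\eta-Z(x)$. Since $\eta,\tau\leq b/40$, we have $|w-u|\leq b$.
The field $Y(x+\cdot)$ has the law of $Y$, and we apply Step 1 to it.
Adding \eqref{eq:barrier} and \eqref{eq:touch}, we see that there is a bump at $x$ with conditional probability at least the right-hand side of \eqref{eq:prob}.

The ball $D\D$ is covered by $CD^d$ unit balls.
By stationarity, the probability of a bump in $\D$ is at least $c\,(a/\eps)^{3d+1}\eps\,n(P,\eps)\det A$.
Lemma \ref{l:select}(b) completes the proof.
\end{proof}

From now on $c_*$ is the constant of Lemma \ref{l:bump}.
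We write $J_k=\eps_kn(\eps_k)$ and $v_k=v(\eps_k)$, and we let $A_k,a_k$ be given by Lemma \ref{l:select} for $\eps=\eps_k$.

\begin{lemma}\label{l:sum}
Let $\mathcal K$ be a set of indices $k$ for which $v_k<\infty$ and {\rm(A)}, {\rm(B)} hold with the same $b$ and $L$.
Then, with $c=c(d,b,L)$,
\[
\E N_u(Q_R)\geq cR^d\sum_{k\in\mathcal K,\ 20\sqrt d\|A_k\|\leq R}J_k .
\]
In particular, $\nu(u)\geq c\sum_{k\in\mathcal K}J_k$.
\end{lemma}
\begin{proof}
For each $k$ in the sum, the interior of $Q_R$ contains at least $cR^d/\det A_k$ translates of $A_k[-2,2]^d$ with disjoint interiors.
Suppose that there is a bump in the central unit ball of one of them.
Then the interior of this translate contains a component of $\{X\geq u\}$ whose height $H=\max X-u$ lies in $[2c_1a_k,7c_1a_k]$.
Let $N^{(k)}$ be the number of translates for which this bump exists. By Lemma \ref{l:bump},
\[
(a_k/\eps_k)\E N^{(k)}\geq cR^dJ_k .
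\]

A component of height $H$ can be counted in $N^{(k)}$ only if $a_k\leq H/(2c_1)$ and $\eps_k\geq a_k\geq H/(7c_1)$.
The sum of $a_k/\eps_k$ over these $k$ is at most $7$.
Each of these compact components of $\{X\geq u\}$ has a boundary point. This point lies in $\lev_u$, and its component in $\lev_u$ lies inside the given component.
Hence $\sum_k(a_k/\eps_k)N^{(k)}\leq7N_u(Q_R)$.
\end{proof}

It remains to verify the two conditions.
\medskip

\noindent{\bf Condition (A) for $u>0$.}
For $w\in[u/2,3u/2]$, take
\[
\phi(\lambda)=\alpha+\frac{u}{2\sqrt d}\,\frac{|\lambda|^2}{a},
\]
where $\alpha$ is chosen so that $\int\phi\,d\mu_Y=w$.
By \eqref{eq:Y}, $0\leq\alpha\leq2u$.
It follows that $\int\phi\,\lambda\lambda^\top d\mu_Y\geq\frac{ua}{2\sqrt d}I$, and that $\phi$ has norm at most $3u$ in $L^2(\mu_Y)$.
So (A) holds at every scale, with $b$ and $L$ depending only on $d$ and $u$.
\medskip

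\noindent{\bf Condition (A) for $u=0$.}
Suppose that there is an even function $g$ with
\begin{equation}\label{eq:g}
\int g\,d\mu_Y=-1,\qquad\int g\,\lambda\lambda^\top d\mu_Y\geq-\frac{a}{8\sqrt d}I,\qquad\int g^2d\mu_Y\leq L_0^2 .
\end{equation}
Let $\phi_1$ be the function above for $u=w=1$.
Then $\phi=\phi_1+(1-w)g$ gives (A) for $u=0$, with $b=1/(4\sqrt d)$ and $L=3+2L_0$.

\begin{lemma}\label{l:zero}
If {\rm(H2)} holds and $J=\infty$, then \eqref{eq:g} can be satisfied for all large $k$, with $L_0$ independent of $k$.
\end{lemma}
\begin{proof}
Consider the vector space of pairs $(\int f\,d\mu,\int f\lambda\lambda^\top d\mu)$, where $f$ is even, bounded and compactly supported.
Suppose that it misses the open convex cone $\{(x,\Sigma)\colon x<0,\ \Sigma>0\}$.
By separation, there are $\gamma\geq0$ and $M\geq0$, not both zero, with $\langle M\lambda,\lambda\rangle=\gamma$ for $\mu$-almost every $\lambda$.
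By (H1), $\gamma>0$. By (H2), $M$ is invertible.
So $\mu$ has bounded support, which gives $v(\eps)\geq c_\mu\eps^d$ for some $c_\mu>0$.
Then \eqref{eq:sumv} holds and $J<\infty$, a contradiction.

Hence there is $f$ with $\int f\,d\mu=-1$ and $\int f\lambda\lambda^\top d\mu>0$.
By Lemma \ref{l:basic}(c), $\|A_k\|\to0$. So $\chi(A_k\lambda)\geq1/2$ on the support of $f$ for large $k$.
Take $g(\lambda)=f(A_k^{-1}\lambda)/\chi(\lambda)$, and $L_0^2=2\int f^2d\mu$.
\end{proof}

\noindent{\bf Condition (B).}
We check it in two ways. The first is not uniform in $\mu$, and the second is.
Call $k$ \emph{regular} if $J_k>0$ and $J_j\leq4^{j-k}J_k$ for all $j>k$.
By \eqref{eq:nv}, $v_k<\infty$ for regular $k$.

\begin{lemma}\label{l:B}
At the scale $\eps_k$, the quantity $\E\sup_{2\cE}|Z|$ tends to zero as $k\to\infty$.
For regular $k$ it is at most $C\eps_k\sqrt k$.
\end{lemma}
\begin{proof}
We use the original coordinates: let $Z_k(t)=Z(A_k^{-1}t)$, to be bounded on $2A_k\cE$.
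The increments of $Z_k$ have smaller variance than those of $X$, and the variance of $Z_k$ is at most $\eps_k^2$.

For large $k$ we have $A_k^{-1}\Lambda A_k^{-1}=\int\lambda\lambda^\top\chi(A_k\lambda)\,d\mu\geq\frac12c_0I$. So $2A_k\cE$ lies in a fixed ball.
Cover this ball by $m$ balls of radius $\delta$.
The Sudakov--Fernique inequality on each of them, together with Gaussian concentration, gives
\[
\E\sup_{2A_k\cE}|Z_k|\leq\E\sup_{|t|\leq\delta}(X(t)-X(0))+C\eps_k\sqrt{\log2m}.
\]
Let $k\to\infty$ and then $\delta\to0$. The first assertion follows from the continuity of $X$.

Let now $k$ be regular. By \eqref{eq:nv}, $v_k/v_j\leq C^j$ for $j>k$.
Lemma \ref{l:select}(c) then gives $1/a_k\leq C^k$.
For $j>k$, choose an $\eps_j$-flat matrix $P'$ with $\det P'\geq v_j/2$.
For $t$ in the ellipsoid $\cE_j=\eps_jP'^{1/2}\D$,
\[
\E(Z_k(t)-Z_k(0))^2\leq\int\min(4,\eps_j^2|\lambda|_{P'}^2)\,d\mu\leq5\eps_j^2 .
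\]
The matrix $P''=A_k^2+P'$ is $\eps_k$-flat, so $\det P''\leq v_k$.
By \eqref{eq:Y}, both $2A_k\cE$ and $\cE_j$ lie in $2a_k^{-1}P''^{1/2}\D$.
Comparing volumes, we can cover $2A_k\cE$ by at most
\[
C(a_k\eps_j)^{-d}(v_k/v_j)^{1/2}\leq C^j
\]
translates of $\cE_j$.
Dudley's bound gives $\E\sup_{2A_k\cE}|Z_k|\leq C\sum_{j\geq k}\eps_j\sqrt j\leq C\eps_k\sqrt k$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:order} and \ref{t:crit}]
Proposition \ref{p:upper} gives the upper bound in Theorem \ref{t:order}, and (iii)$\Rightarrow$(ii).
The implication (ii)$\Rightarrow$(i) is clear, and (iii)$\Leftrightarrow$(iv) is Lemma \ref{l:test}.
By symmetry, we may assume below that $u\geq0$.

Suppose that $J=\infty$, and that $u>0$ or (H2) holds.
For all large $k$ we have $v_k<\infty$, and (A) and (B) hold with fixed $b$ and $L$, by Lemmas \ref{l:zero} and \ref{l:B}.
Moreover $\|A_k\|\to0$, and every $J_k$ is finite.
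Lemma \ref{l:sum} gives $\E N_u(Q_R)=\infty$ for every $R>0$.
This proves (i)$\Rightarrow$(iii), and the lower bound when $J=\infty$.

Suppose that $J<\infty$ and $u>0$.
By Lemma \ref{l:B}, there is $k_0$, depending only on $d,b,L$, such that (B) holds for all regular $k\geq k_0$.
If $k$ is not regular, then $J_k\leq\sum_{j>k}4^{k-j}J_j$.
So the indices $k\geq k_0$ that are not regular carry at most one third of $\sum_{k\geq k_0}J_k$.
By \eqref{eq:nv}, $\sum_{k<k_0}J_k\leq v_{k_0}^{-1/2}\leq C^{k_0}J_{k_0}$. Therefore
\begin{equation}\label{eq:regular}
\sum_{k\geq k_0,\ k\text{ regular}}J_k\geq c(d,k_0)\,J ,
\end{equation}
and Lemma \ref{l:sum} gives $\nu(u)\geq c(d,u)J$.
\end{proof}

\section{Isotropic random fields}\label{s:iso}
Recall that $\Phi_p(r)=\int\min(1,|r\lambda|^p)\,d\mu$, and let $\mu_j=\mu(2^j\leq|\lambda|<2^{j+1})$.
We first specialize Theorem \ref{t:crit}.

\begin{corollary}\label{c:dyadic}
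Assume {\rm(H1)}. If
\begin{equation}\label{eq:dyadic}
\sum_{j\geq0}4^{dj}\mu_j^{(d+1)/2}<\infty ,
\end{equation}
and in particular if $\int|\lambda|^{4d/(d+1)}d\mu<\infty$, then $\E\beta_u(Q)<\infty$ for all $u$ and $Q$.
If $\mu$ is isotropic and \eqref{eq:dyadic} fails, then $\E N_u(Q)=\infty$ for all $u$ and $Q$.
\end{corollary}
\begin{proof}
We always have $\omega(t)^2\leq\Phi_4(|t|)$.
In the isotropic case, Lemma \ref{l:basic}(a) also gives $\Phi_4(|t|)\leq d^2\omega(t)^2$.
By Fubini's theorem, the condition
\[
\int_0^1\Phi_4(r)^{(d+1)/2}r^{-2d-1}dr<\infty
\]
therefore implies (iv), and is equivalent to it in the isotropic case.
With $\gamma=4d/(d+1)$, this condition says that $(2^{\gamma i}\Phi_4(2^{-i}))_{i\geq0}$ belongs to $\ell^{(d+1)/2}$. Now
\[
2^{\gamma i}\mu_i\leq2^{\gamma i}\Phi_4(2^{-i})\leq2^{(\gamma-4)i}+16\sum_{j\geq0}\min\big(2^{\gamma(i-j)},2^{(4-\gamma)(j-i)}\big)\,2^{\gamma j}\mu_j .
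\]
Since $0<\gamma<4$, Young's convolution inequality shows that the condition is equivalent to \eqref{eq:dyadic}.
\end{proof}

For isotropic fields the two-sided estimate is explicit, and it includes the Nazarov--Sodin constant.

\begin{theorem}\label{t:iso}
Let $\mu$ be isotropic and different from the point mass at zero.
For every $u\in\R$, the density $\nu(u)$ lies between $c$ times and $C$ times the integral \eqref{eq:iso}.
Here $c>0$ depends only on $d$ and $u$, and $C$ depends only on $d$.
\end{theorem}
\begin{proof}
The proof of Theorem \ref{t:order} and of the bounds in Lemma \ref{l:test} uses two properties of the set of matrices over which $n$ and $v$ are defined.
It is stable under sums and positive multiples, and the minimizer in Lemma \ref{l:select} has $T(P)$ scalar.
For isotropic $\mu$, the matrices $P=r^2I$ have both properties, the second by symmetry.
So these results remain true if only such matrices are allowed.
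In this proof, $n$, $v$ and $J$ are defined in that way, and $\asymp$ means equality up to factors that depend only on $d$.

\emph{Step 1: $J$ is comparable to \eqref{eq:iso}.}
If $r^2I$ is $\eps$-flat, that is, if $\Phi_4(r)\leq\eps^2$, then
\begin{equation}\label{eq:nr}
n(r^2I,\eps)\asymp\eps^dr^{-d}(\Phi_2(r)+\eps^2)^{-d/2},
\end{equation}
and the right-hand side decreases with $r$.
For $k\geq0$, let $\rho_k=\sup\{r\colon\Phi_4(r)\leq\eps_k^2\}$, so that $\rho_0=\infty$ and $\rho_k\to0$.
If $\rho_k=\infty$, then $n(\eps_k)=0$.
Otherwise $\Phi_2(\rho_k)\geq\Phi_4(\rho_k)=\eps_k^2$, and
\[
J_k\asymp\eps_k^{d+1}\rho_k^{-d}\Phi_2(\rho_k)^{-d/2}.
\]
On $(\rho_k,\rho_{k-1})$ we have $\eps_k^2\leq\Phi_4\leq4\eps_k^2$ and $\Phi_2\geq\Phi_2(\rho_k)$.
This interval contains $(\rho_k,\sqrt2\rho_k)$, on which $\Phi_2\leq2\Phi_2(\rho_k)$.
So its contribution to \eqref{eq:iso} is comparable to $J_k$.

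Only the lower bound for $u=0$ remains to be proved.
If $J=\infty$, it follows from Lemmas \ref{l:zero}, \ref{l:B} and \ref{l:sum} as before. Assume that $J<\infty$.

\emph{Step 2: the small components.}
Let $\bar\lambda$ be a median of $|\lambda|$ under $\mu$.
Consider a scale $k$ with $v_k<\infty$, and write $A_k=rI$ and $a_k=a$.
Since $\mu(r|\lambda|>1)\leq1/4$, we have $r\bar\lambda\leq1$.

If $(r\bar\lambda)^2\leq a/(8\sqrt d)$, the ball $r\bar\lambda\D$ has $\mu_Y$-measure at least $1/4$.
Let $g$ be minus its indicator function, divided by this measure. Then \eqref{eq:g} holds with $L_0=2$, and so does (A).

Otherwise, we use Lemma \ref{l:select}(b), \eqref{eq:nr} and $\Phi_2(r)\geq(r\bar\lambda)^2/2$ to get
\[
n(\eps_k)\leq C(a/\eps_k)^dn(r^2I,\eps_k)\leq Ca^dr^{-2d}\bar\lambda^{-d}\leq C\bar\lambda^d .
\]
These scales thus contribute at most $C\bar\lambda^d$ to $J$.
By Lemma \ref{l:sum} and \eqref{eq:regular}, $\nu(0)\geq cJ-C\bar\lambda^d$.
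This proves the theorem unless $J\leq C\bar\lambda^d$, for a suitable constant $C$.

\emph{Step 3: the large components.}
In the remaining case, we dilate so that $\bar\lambda=1$. This multiplies $\nu(0)$ and $J$ by the same factor.
Then $J\leq C$, and we have to prove that $\nu(0)\geq c$.
By Lemma \ref{l:test}, $\int|\lambda|^2d\mu\leq C$. Hence $\mu(1\leq|\lambda|\leq C)\geq1/4$.

The Fourier transform of the uniform probability on the unit sphere takes negative values.
Choose $z>0$ and $\delta\in(0,1)$, depending only on $d$, so that it is at most $-\delta$ at all radii in $[z,(1+\delta)z]$.
Some shell $S=\{r_1\leq|\lambda|\leq(1+\delta)r_1\}$ with $r_1\geq1$ has $\mu(S)\geq c$. The function
\[
h(t)=\mu(S)^{-1}\int_S\cos\langle\lambda,t\rangle\,d\mu
\]
has Cameron--Martin norm at most $C$. It equals $1$ at the origin, and is at most $-\delta$ for $|t|=z/r_1$.

By Dudley's bound, there is $C_4=C_4(d)$ with $\P(\sup_{z\D}|X|\leq C_4)\geq1/2$.
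Shifting by $2C_4h/\delta$, we find that, with probability at least $c$, $X(0)>0$ and $X<0$ on the sphere $|t|=z/r_1$.
On this event $z\D$ contains a component of $\lev_0$. So $\nu(0)\geq c$.
\end{proof}

\section{Examples}\label{s:examples}
\begin{example}[{\bf Stationary Gaussian processes}]
For $d=1$, condition \eqref{eq:dyadic} reads $\int\lambda^2d\mu<\infty$.
So Corollary \ref{c:dyadic} reduces to the criterion of It\^o and Ylvisaker.
\end{example}

\begin{example}[{\bf Mat\'ern fields}]
Let $\mu$ have a density proportional to $(1+|\lambda|^2)^{-s-d/2}$, with $s>0$.
Then $\mu_j$ is of order $4^{-sj}$.
The mean number of components and the mean Betti numbers are all finite if
\[
s>\frac{2d}{d+1},
\]
and the mean number of components is infinite otherwise.
In particular, the exponent $4d/(d+1)$ in Corollary \ref{c:dyadic} is optimal.
The fourth spectral moment is finite only for $s>2$.

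The covariance $(1+|t|)e^{-|t|}$ corresponds to $s=3/2$.
Its level sets have a finite mean number of components in the plane, and an infinite one in $\R^3$, where $s$ is exactly critical.

For $d\geq2$, $s$ near $2d/(d+1)$ and $r\leq1$, the functions $\Phi_4(r)$ and $\Phi_2(r)$ are of order $r^{2s}$ and $r^2$.
Since the constants in Theorem \ref{t:iso} do not depend on $s$, the density $\nu(u)$ is of exact order $((d+1)s-2d)^{-1}$ as $s$ decreases to the critical value.
\end{example}

\begin{example}[{\bf Anisotropic fields}]
Let $\mu$ be invariant under changes of sign of the coordinates.
Suppose that $\mu(|\lambda_i|>x)$ is of order $x^{-2s_i}$ for large $x$, where $0<s_i<2$.
This covers products of Mat\'ern covariances, and sums of independent Mat\'ern processes in the different coordinates.
Averaging over the signs shows that (H1) and (H2) hold.

The function $\omega^{1/2}$ is subadditive and invariant under changes of sign.
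So, near the origin, $\omega(t)$ is of order $\max_i|t_i|^{s_i}$, and $|K_\eps|$ is of order $\eps^{\sum1/s_i}$.
By Theorem \ref{t:crit}, at every level the mean number of components is finite if and only if
\[
\sum_{i=1}^d\frac1{s_i}<\frac{d+1}2 .
\]
Thus smooth directions can compensate for a rough one, and \eqref{eq:dyadic} is not necessary without isotropy.
\end{example}

\begin{example}[{\bf A field with two scales}]
Let $X_1$ and $X_2$ be independent fields whose spectral measure is uniform on the unit sphere. Put
\[
X(t)=\sqrt{1-\delta^2}\,X_1(t)+\delta X_2(Lt),\qquad0<\delta\leq1/2,\quad L\geq1 .
\]
Then $\Phi_p(r)$ is of order $\min(1,r^p)+\delta^2\min(1,(Lr)^p)$.
Theorem \ref{t:iso} shows that, uniformly in $\delta$ and $L$, the density $\nu(u)$ is of order
\[
1+\frac{\delta^{d+1}L^{2d}}{(1+\delta L)^d}.
\]
By the KRF, the density of critical points is of order $(1+\delta L^2)^d(1+\delta L)^{-d}$.
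For $\delta=L^{-2d/(d+1)}$, these orders are $1$ and $1/\delta$.
So, even for analytic fields, counting critical points can overestimate $\nu(u)$ by an arbitrarily large factor.
\end{example}

\begin{example}[{\bf Spectrum on a cylinder}]\label{ex:cyl}
Let $\xi_1$ and $\xi_2$ be independent copies of a Mat\'ern process on the line, with variance one and $s>1/2$. Put
\[
X(t_1,t_2)=\xi_1(t_1)\cos t_2+\xi_2(t_1)\sin t_2 .
\]
The spectrum lies on $\{\lambda_2^2=1\}$, so (H1) holds and (H2) fails.
The process $(\xi_1,\xi_2)$ has a bounded density and is locally H\"older of some order greater than $1/2$, so almost surely it never vanishes.
Every component of $\lev_0$ is therefore a graph over the whole $t_1$ axis, and $N_0(Q)=0$.
On the other hand, $J>0$ for every $s$, and Lemma \ref{l:test} shows that $J=\infty$ for $s\leq1$.
The restrictions at level zero in Theorems \ref{t:order} and \ref{t:crit} thus cannot be removed.
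\end{example}

\begin{thebibliography}{99}
\bibitem{AT} R. J. Adler and J. E. Taylor. \emph{Random Fields and Geometry}. Springer, 2007.
\bibitem{AK} M. A. Akcoglu and U. Krengel. Ergodic theorems for superadditive processes. \emph{J. Reine Angew. Math.} 323 (1981), 53--67.
\bibitem{AL} M. Ancona and T. Letendre. Multijet bundles and application to the finiteness of moments for zeros of Gaussian fields. arXiv:2307.10659.
\bibitem{AADLM} D. Armentano, J.-M. Aza\"is, F. Dalmao, J. R. Le\'on and E. Mordecki. On the finiteness of the moments of the measure of level sets of random fields. \emph{Braz. J. Probab. Stat.} 37 (2023), 219--245.
\bibitem{AAGL} D. Armentano, J.-M. Aza\"is, D. Ginsbourger and J. R. Le\'on. Conditions for the finiteness of the moments of the volume of level sets. \emph{Electron. Commun. Probab.} 24 (2019).
\bibitem{AAL} D. Armentano, J.-M. Aza\"is and J. R. Le\'on. On a general Kac--Rice formula for the measure of a level set. arXiv:2304.07424.
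\bibitem{AW} J.-M. Aza\"is and M. Wschebor. \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley, 2009.
\bibitem{BMM1} D. Beliaev, M. McAuley and S. Muirhead. On the number of excursion sets of planar Gaussian fields. \emph{Probab. Theory Related Fields} 178 (2020), 655--698.
\bibitem{BMM2} D. Beliaev, M. McAuley and S. Muirhead. Fluctuations of the number of excursion sets of planar Gaussian fields. arXiv:1908.10708.
\bibitem{BMR} D. Beliaev, S. Muirhead and A. Rivera. A covariance formula for topological events of smooth Gaussian fields. \emph{Ann. Probab.} 48 (2020).
\bibitem{coarse} L. Buhovsky, J. Payette, I. Polterovich, L. Polterovich, E. Shelukhin and V. Stojisavljevi\'c. Coarse nodal count and topological persistence. arXiv:2206.06347.
\bibitem{GS} L. Gass and M. Stecconi. The number of critical points of a Gaussian field: finiteness of moments. arXiv:2305.17586.
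\bibitem{GW} D. Gayet and J.-Y. Welschinger. Betti numbers of random real hypersurfaces and determinants of random symmetric matrices. \emph{J. Eur. Math. Soc.} 18 (2016).
\bibitem{GM} M. Goresky and R. MacPherson. \emph{Stratified Morse Theory}. Springer, 1988.
\bibitem{ito} K. It\^o. The expected number of zeros of continuous stationary Gaussian processes. \emph{J. Math. Kyoto Univ.} 3 (1964), 207--216.
\bibitem{KW} P. Kurlberg and I. Wigman. Variation of the Nazarov--Sodin constant for random plane waves and arithmetic random waves. arXiv:1707.00766.
\bibitem{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{mal} T. L. Malevich. Contours that arise when the zero level is crossed by Gaussian fields. \emph{Izv. Akad. Nauk UzSSR} 16 (1972).
\bibitem{NS09} F. Nazarov and M. Sodin. On the number of nodal domains of random spherical harmonics. \emph{Amer. J. Math.} 131 (2009), 1337--1357.
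\bibitem{NS16} F. Nazarov and M. Sodin. Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions. \emph{J. Math. Phys. Anal. Geom.} 12 (2016), 205--278.
\bibitem{nw} D. Nualart and M. Wschebor. Int\'egration par parties dans l'espace de Wiener et approximation du temps local. \emph{Probab. Theory Related Fields} 90 (1991), 83--109.
\bibitem{rice} S. O. Rice. Mathematical analysis of random noise. \emph{Bell System Tech. J.} 23 (1944) and 24 (1945).
\bibitem{sidak} Z. \v Sid\'ak. Rectangular confidence regions for the means of multivariate normal distributions. \emph{J. Amer. Statist. Assoc.} 62 (1967), 626--633.
\bibitem{spanier} E. H. Spanier. \emph{Algebraic Topology}. McGraw-Hill, 1966.
\bibitem{wig} I. Wigman. On the expected Betti numbers of the nodal set of random fields. arXiv:1903.00538.
\bibitem{ylv} N. D. Ylvisaker. The expected number of zeros of a stationary Gaussian process. \emph{Ann. Math. Statist.} 36 (1965), 1043--1046.
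\end{thebibliography}

\end{document}
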